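\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Herm}{\mathsf{Herm}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\PosI}{\mathsf{Pos}^{\infty}}
\newcommand{\qOTL}{\mathsf{qOTL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lle}{\sqsubseteq}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\du}[1]{\llbracket #1\rrbracket^{\dagger}}
\newcommand{\oq}{\overline{q}}
\newcommand{\skp}{\mathbf{skip}}
\newcommand{\ifm}{\mathbf{if}\ (\Box m\cdot M[\oq]=m\to S_m)\ \mathbf{fi}}
\newcommand{\whl}{\mathbf{while}\ M[\oq]=1\ \mathbf{do}\ S\ \mathbf{od}}
\newcommand{\rt}[4]{\{#1\}\ #2\sim #3\ \{#4\}}
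\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Soundness and Completeness of Quantum Relational Hoare Logic from Unary Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Barthe, Gao, Wang and Zhou
on the quantum relational Hoare logic $\qOTL$: the logic is sound for
all programs and all infinite-valued assertions, and it is complete when
the programs terminate almost surely and the postcondition is bounded.
One nearest-point argument turns validity into an implication between
two operator inequalities, with no termination hypothesis. Each rule is
then checked in a few lines, without constructing a coupling. No duality
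theorem is assumed.
\end{abstract}

\section{Introduction}
A relational Hoare judgment $\rt{P}{S_1}{S_2}{Q}$ compares the runs of
two programs. For quantum programs, it usually means that the two output
states have a coupling whose quality, measured by $Q$, is controlled by
the value of $P$ on the input~\cite{unruh,rqpd,liunruh}. Barthe, Gao,
Wang and Zhou~\cite{qotl} obtained a complete logic of this kind,
$\qOTL$, by combining one-sided rules with a rule that expresses the
duality of quantum optimal transport. Their main result has two halves,
soundness and completeness~\cite[Theorems~VI.3 and~VI.7]{qotl}, and most
of the work lies in the first. Validity asserts that a witness exists,
so their proof builds witnesses rule by rule. Since programs may
diverge, the witnesses are partial couplings, which must be
renormalized, mixed, and summed over the iterations of a loop. The
duality rule is justified separately, by strong duality for semidefinite
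programs. A later and more compact account~\cite{infinite} considers
only almost surely terminating programs, and takes the
finite-dimensional duality theorem from~\cite{qotl}. In this paper, we
dualize the definition of validity itself, for arbitrary programs, before
looking at any rule. After that step, couplings are no longer needed.

\subsubsection*{Contributions}
We reprove both halves of the theorem, for the same rules and the same
notion of validity. A \emph{test} consists of a number $c\ge0$ and two
unary observables $A,B\lle cI$. We show that $\rt{P}{S_1}{S_2}{Q}$ is
valid exactly when, for every test,
\[
  A\otimes I+I\otimes B-cI\lle Q
\]
implies
\[
  \du{S_1}(A)\otimes I+I\otimes\du{S_2}(B)-cI\lle P.
\]
The dual of a program maps tests to tests, whether or not the program
terminates. Sequential composition therefore amounts to chaining two
implications. Initializations, unitaries and conditionals are covered by
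one identity, and loops by iterating it. The duality rule is a
restatement of the criterion for terminating programs. Completeness
follows from the criterion and the usual induction on programs.

\subsection*{Summary of contributions}
The paper provides:
\begin{itemize}
\item a direct proof of a duality lemma that treats partial couplings
  and infinite costs together (Lemma~\ref{lem:duality});
\item a description of validity without couplings, for all programs
  (Proposition~\ref{prop:tests});
\item from this description, soundness and completeness of $\qOTL$
  (Theorems~\ref{thm:sound} and~\ref{thm:complete}).
\end{itemize}
Three short proofs are deferred to the appendices. Beyond the standard
semantics of programs, we use only linear algebra and compactness in
finite dimension. Section~\ref{sec:related} compares the proof with
earlier ones and identifies the ingredients that come from them.

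\section{Notation and Preliminaries}

\paragraph{Quantum states and maps}
Hilbert spaces are finite-dimensional, as in~\cite{qotl}. We write
$\Herm(\HH)$ and $\Pos(\HH)$ for the Hermitian and the positive
semidefinite (PSD) operators, and $\DD(\HH)$ and $\DD^1(\HH)$ for the
PSD operators of trace at most $1$ and exactly $1$. A quantum operation
$\EE$ is a completely positive map that does not increase the trace. Its
dual, defined by $\tr(\EE^\dagger(A)\rho)=\tr(A\,\EE(\rho))$, is
completely positive and satisfies $\EE^\dagger(I)\lle I$. Equality holds
exactly when $\EE$ preserves the trace.

\paragraph{Infinite-valued predicates}
A predicate $P\in\PosI(\HH)$ is a PSD operator $P_{\mathrm{fin}}$ on a
subspace $V_P$, extended by the eigenvalue $+\infty$ on $V_P^\perp$. It
is \emph{bounded} if $V_P=\HH$. It is determined by its expectations on
PSD operators $\rho$:
\[
  \tr(P\rho)=
  \begin{cases}
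    \tr(P_{\mathrm{fin}}\rho) & \text{if }\supp\rho\subseteq V_P,\\
    +\infty & \text{otherwise.}
  \end{cases}
\]
The predicates $P+P'$ and $K^\dagger PK$ have subspaces $V_P\cap V_{P'}$
and $K^{-1}(V_P)$, and expectations $\tr(P\rho)+\tr(P'\rho)$ and
$\tr(P\,K\rho K^\dagger)$. When each of $X,X'$ is a predicate or a
Hermitian operator, $X\lle X'$ means that $\tr(X\rho)\le\tr(X'\rho)$ for
all PSD $\rho$, or equivalently for all $\rho\in\DD^1(\HH)$. These
notions agree with those of~\cite{qotl}, as one sees by decomposing
$\rho$ into pure states. By definition, inequalities can be added and
conjugated, and a common summand $nI$ can be cancelled.

\section{Quantum Couplings}
We recall the witnesses used in $\qOTL$ and describe when they exist.

\subsection{Partial Couplings and Tests}

\begin{definition}[Partial Coupling~\cite{qotl}]\label{def:partial}
A partial coupling of $\rho_1\in\DD(\HH_1)$ and $\rho_2\in\DD(\HH_2)$ is
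an operator $\sigma\in\DD(\HH_1\otimes\HH_2)$ with
\[
  \tr_2\sigma\lle\rho_1,\quad \tr_1\sigma\lle\rho_2,\quad
  \tr\rho_1+\tr\rho_2\le1+\tr\sigma.
\]
\end{definition}

\begin{definition}[Test]
A test is a triple $(A,B,c)$ with $A\in\Herm(\HH_1)$,
$B\in\Herm(\HH_2)$ and $c\in\mathbb{R}$, such that
\[
  A\lle cI,\qquad B\lle cI,\qquad 0\le c.
\]
We write $[A,B,c]\triangleq A\otimes I+I\otimes B-cI$.
\end{definition}

One may read $A$ and $B$ as payoffs that the two programs collect on
termination, and $c$ as a fee. The three conditions say that nothing is
gained if the right program, the left program, or both diverge. These
are the outcomes for which a partial coupling incurs no cost.

Tests have two properties on which the soundness proof rests. First, for
quantum operations $\EE_1$ and $\EE_2$,
\begin{equation}\label{eq:closed}
  (A,B,c)\text{ a test}\ \Longrightarrow\
  (\EE_1^\dagger(A),\EE_2^\dagger(B),c)\text{ a test},
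\end{equation}
because $\EE_1^\dagger(A)\lle c\,\EE_1^\dagger(I)\lle cI$, and likewise
for $B$. Second, write $\hat M\triangleq M\otimes I$. If
$\sum_mM_m^\dagger M_m=I$, then
\begin{equation}\label{eq:branch}
  \sum_m\hat M_m^\dagger[A_m,B,c]\hat M_m
  =\Big[\sum_mM_m^\dagger A_mM_m,\,B,\,c\Big],
\end{equation}
because $I\otimes B-cI$ commutes with each $\hat M_m$.

\subsection{A Duality Lemma}

\begin{lemma}[Duality for Partial Couplings]\label{lem:duality}
Let $\rho_1\in\DD(\HH_1)$, $\rho_2\in\DD(\HH_2)$,
$Q\in\PosI(\HH_1\otimes\HH_2)$ and $\epsilon\in[0,+\infty]$. The
following are equivalent:
\begin{enumerate}
\item some partial coupling $\sigma$ of $\rho_1,\rho_2$ has
  $\tr(Q\sigma)\le\epsilon$;
\item every test with $[A,B,c]\lle Q$ satisfies
  \[ \tr(A\rho_1)+\tr(B\rho_2)-c\le\epsilon. \]
\end{enumerate}
\end{lemma}

Statement 1) says that the point $(\rho_1,\rho_2,1,\epsilon)$ lies in a
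certain closed convex cone. If it does not, its displacement from the
nearest point of the cone yields a test that violates~2). The proof is in
Appendix~\ref{app:couplings}.

\section{Quantum Programs}
The language is the quantum while-language of Ying~\cite{ying}.

\subsection{Syntax}
Programs are generated by
\begin{align*}
  S::={}&\skp\mid S;S'\mid q:=\ket0\mid\oq:=U[\oq]\\
        &\mid\ifm\\
        &\mid\whl.
\end{align*}
Here $U$ is unitary and $M=\{M_m\}$ is a measurement, so that
$\sum_mM_m^\dagger M_m=I$. The guard of a loop has outcomes $0$ and $1$.
We fix a state space $\HH_1$ for left programs and $\HH_2$ for right
programs. Operators act as the identity on variables they do not mention.

\subsection{Semantics}
Each program denotes a quantum operation. The map $\sem{\skp}$ is the
identity, $\sem{S;S'}=\sem{S'}\circ\sem{S}$, and a conditional maps
$\rho$ to $\sum_m\sem{S_m}(M_m\rho M_m^\dagger)$. Thus
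\begin{equation}\label{eq:if}
  \du{\mathbf{if}}(A)=\sum_mM_m^\dagger\,\du{S_m}(A)\,M_m.
\end{equation}
An initialization and a unitary have the semantics of a conditional
whose branches are all $\skp$. The respective families of operators are
$\{K_i\}$, where $K_i\triangleq\ket0_q\bra i$, and $\{U\}$.

A loop denotes the limit of the increasing sequence of quantum
operations given by $\WW_0=0$ and
\[
  \WW_{k+1}(\rho)=M_0\rho M_0^\dagger
  +\WW_k\big(\sem{S}(M_1\rho M_1^\dagger)\big).
\]
Thus the operators $A_k\triangleq\WW_k^\dagger(A)$ converge to
$\du{\mathbf{while}}(A)$ and satisfy $A_0=0$ and
\begin{equation}\label{eq:while}
  A_{k+1}=M_0^\dagger AM_0+M_1^\dagger\,\du{S}(A_k)\,M_1.
\end{equation}
A program is \emph{almost surely terminating} (AST) if $\sem{S}$
preserves the trace, that is, if $\du{S}(I)=I$.

\section{The Quantum Relational Hoare Logic}

\subsection{Definition}
A judgment has the form $Z:\rt{P}{S_1}{S_2}{Q}$, where the predicates
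$P,Q\in\PosI(\HH_1\otimes\HH_2)$ may depend on a logical variable
$z\in Z$.

\begin{definition}[Validity~\cite{qotl}]
We write $\vDash Z:\rt{P}{S_1}{S_2}{Q}$ if, for all $z\in Z$ and
$\rho\in\DD^1(\HH_1\otimes\HH_2)$, the outputs $\sem{S_1}(\tr_2\rho)$
and $\sem{S_2}(\tr_1\rho)$ have a partial coupling $\sigma$ with
$\tr(Q_z\sigma)\le\tr(P_z\rho)$.
\end{definition}

Derivability, written $\vdash$, is defined by Fig.~\ref{fig:rules},
which lists the rules of~\cite[Fig.~1]{qotl}. We make explicit two
readings that the proofs in~\cite{qotl} also use. The right program in
(assign-L) is $\skp$, although it is printed there as a second
initialization. Also, $S;\skp$ and $\skp;S$ are identified with $S$, as
in~\cite{erhl}. All our arguments are pointwise in $z$, and the shape of
the derivations we build depends only on the programs. We therefore omit
$Z$ from now on.

\begin{figure*}
\small
\begin{gather*}
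\text{(skip)}\ \ \vdash Z:\rt{P}{\skp}{\skp}{P}
\qquad
\text{(seq)}\ \
\frac{\vdash Z:\rt{P}{S_1}{S_2}{R}\qquad\vdash Z:\rt{R}{S_1'}{S_2'}{Q}}
     {\vdash Z:\rt{P}{S_1;S_1'}{S_2;S_2'}{Q}}
\\[2ex]
\text{(assign-L)}\ \
\vdash Z:\rt{{\textstyle\sum_i}\hat K_i^\dagger Q\hat K_i}{q:=\ket0}{\skp}{Q}
\qquad
\text{(apply-L)}\ \
\vdash Z:\rt{\hat U^\dagger Q\hat U}{\oq:=U[\oq]}{\skp}{Q}
\\[2ex]
\text{(if-L)}\ \
\frac{\vdash Z:\rt{P_m}{S_m}{\skp}{Q}\quad\text{for all }m}
     {\vdash Z:\rt{\sum_m\hat M_m^\dagger P_m\hat M_m}{\ifm}{\skp}{Q}}
\\[2ex]
\text{(while-L)}\ \
\frac{\vdash Z:\rt{J}{S}{\skp}{R}\qquad
      R=\hat M_0^\dagger Q\hat M_0+\hat M_1^\dagger J\hat M_1}
     {\vdash Z:\rt{R}{\whl}{\skp}{Q}}
\\[2ex]
\text{(csq)}\ \
\frac{P'\lle P\qquad\vdash Z:\rt{P'}{S_1}{S_2}{Q'}\qquad Q\lle Q'}
     {\vdash Z:\rt{P}{S_1}{S_2}{Q}}
\\[2ex]
\text{(duality)}\ \
\frac{\vdash Z,(Y_1,Y_2,n)\in\YY:
      \rt{P+nI}{S_1}{S_2}{Y_1\otimes I+I\otimes(nI-Y_2)}
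      \qquad S_1,S_2\text{ AST}\qquad Q\text{ bounded}}
     {\vdash Z:\rt{P}{S_1}{S_2}{Q}}
\\[1ex]
\text{where }\YY\triangleq\{(Y_1,Y_2,n)\mid n\in\mathbb{N},\ 0\lle Y_1,\
0\lle Y_2\lle nI,\ Y_1\otimes I-I\otimes Y_2\lle Q\}
\end{gather*}
\caption{The rules of $\qOTL$. Each left rule has a mirror-image right
rule. A hat denotes tensoring with the identity on $\HH_2$.}
\label{fig:rules}
\end{figure*}

\subsection{Characterizing Validity}

\begin{proposition}[Validity by Tests]\label{prop:tests}
For arbitrary programs and predicates, $\vDash\rt{P}{S_1}{S_2}{Q}$ holds
if and only if every test satisfies
\begin{equation}\label{eq:tests}
  [A,B,c]\lle Q\ \Longrightarrow\
  \big[\du{S_1}(A),\du{S_2}(B),c\big]\lle P.
\end{equation}
\end{proposition}
\begin{proof}
Fix an input $\rho\in\DD^1$, and apply Lemma~\ref{lem:duality} to the
two outputs with $\epsilon=\tr(P\rho)$. The required partial coupling
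exists if and only if
\[
  \tr\big(\big[\du{S_1}(A),\du{S_2}(B),c\big]\rho\big)\le\tr(P\rho)
\]
for every test with $[A,B,c]\lle Q$. Now exchange the universal
quantifiers over inputs and tests.
\end{proof}

For terminating programs the constant $c$ can be forgotten. Call an
operator \emph{split} if it equals $A\otimes I+I\otimes B$ for some
Hermitian $A$ and $B$.

\begin{corollary}[Validity for Terminating Programs]\label{cor:ast}
Let $S_1,S_2$ be AST and put $\Phi\triangleq\du{S_1}\otimes\du{S_2}$.
Then $\vDash\rt{P}{S_1}{S_2}{Q}$ if and only if $\Phi(X)\lle P$ for
every split $X\lle Q$.
\end{corollary}
\begin{proof}
Every $[A,B,c]$ is split. Conversely, $A\otimes I+I\otimes B$ equals
$[A+sI,B+sI,2s]$, and this triple is a test once $s\ge\|A\|,\|B\|$.
Since $\du{S_i}(I)=I$, the conclusion of~\eqref{eq:tests} reads
$\Phi([A,B,c])\lle P$.
\end{proof}

\subsection{Soundness and Completeness}

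\begin{theorem}[Soundness]\label{thm:sound}
For all programs $S_1,S_2$ and all $P,Q\in\PosI(\HH_1\otimes\HH_2)$,
\[
  \vdash\rt{P}{S_1}{S_2}{Q}\ \Longrightarrow\ {}\vDash\rt{P}{S_1}{S_2}{Q}.
\]
\end{theorem}

One checks that each rule preserves~\eqref{eq:tests},
using~\eqref{eq:closed} and~\eqref{eq:branch}. For the converse we need
the familiar fact that the one-sided rules can compute the dual of a
program. Both proofs are in Appendix~\ref{app:logic}.

\begin{lemma}[One-Sided Preconditions]\label{lem:wp}
For every program $S$ and every bounded predicate $Q$,
\[
  \vdash\rt{(\du{S}\otimes\id)(Q)}{S}{\skp}{Q},
\]
and symmetrically with $S$ on the right.
\end{lemma}

\begin{theorem}[Completeness]\label{thm:complete}
For all AST programs $S_1,S_2$, all $P\in\PosI(\HH_1\otimes\HH_2)$ and
all bounded predicates $Q$,
\[
  \vDash\rt{P}{S_1}{S_2}{Q}\ \Longrightarrow\ {}\vdash\rt{P}{S_1}{S_2}{Q}.
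\]
\end{theorem}
\begin{proof}
For $(Y_1,Y_2,n)\in\YY$, put $X=Y_1\otimes I-I\otimes Y_2$. The premise
of (duality) has the bounded postcondition $X+nI$. Apply
Lemma~\ref{lem:wp} to $S_2$ and this postcondition, then to $S_1$ and the
resulting precondition. By (seq) and $\Phi(I)=I$,
\[
  \vdash\rt{\Phi(X)+nI}{S_1}{S_2}{X+nI}.
\]
As $X$ is split and $X\lle Q$, Corollary~\ref{cor:ast} gives
$\Phi(X)\lle P$. Conclude with (csq) and (duality).
\end{proof}

Boundedness of $Q$ was used only to meet the side condition of
(duality). If that condition is deleted, the same proofs give soundness,
and completeness for AST programs and all postconditions. Completeness
for infinite-valued postconditions was established in~\cite{infinite},
in a more general setting.

\section{Related Work and Discussion}\label{sec:related}

\subsection{Quantum Relational Hoare Logics}
The logic and Theorems~\ref{thm:sound} and~\ref{thm:complete} are due to
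Barthe \textit{et al}.~\cite{qotl}, who build on the rules
of~\cite{rqpd} and on the probabilistic logic of Avanzini
\textit{et al}.~\cite{erhl}. Their proof recasts validity as monotonicity
of a transport cost, and develops the properties of that cost that each
rule requires. Table~\ref{tab:compare} shows what replaces these steps.
The saving comes from using one lemma for all the rules: in~\cite{qotl},
duality justifies a single rule, and the others need a separate theory
of partial couplings.

\begin{table}[t]
\caption{The steps of the two soundness proofs}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.17\columnwidth}p{0.45\columnwidth}p{0.27\columnwidth}@{}}
\hline
Step & In~\cite{qotl} & Here\\
\hline
Duality & Strong duality for semidefinite programs, then lifting to
  channels (Theorems III.3, IV.4) & Nearest point of a cone\\
Validity & Transport cost, attainment of its minimum, monotonicity
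  (Lemma VI.2) & Exchange of two quantifiers\\
Sequence & Extension of monotonicity to subnormalized inputs
  (Appendix~C) & Property~\eqref{eq:closed}\\
Atomic commands & Witness from the product operation (Proposition IV.3)
  & Identity~\eqref{eq:branch}\\
Conditional & Normalized branches, joint convexity of the cost
  & Identity~\eqref{eq:branch}\\
Loop & Series of rescaled witnesses; its convergence, cost, marginals
  and trace & Iteration of~\eqref{eq:branch}\\
\hline
\end{tabular}
\end{table}

The shortest earlier account we know is
in~\cite[Sections~2 and~3]{infinite}. It treats a core calculus of three
rules in a few lines. That calculus is restricted to AST programs, has
the weakest precondition of a split assertion as an axiom, and relies on
the duality theorem of~\cite{qotl}. To recover the full theorem from it,
one must still prove duality, derive the axiom, and show that the
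syntax-directed rules are sound for programs that may diverge. The
present proof includes all three.

We claim no novelty for the derivation in Theorem~\ref{thm:complete},
which is the one in~\cite{qotl,infinite}. Lemma~\ref{lem:wp} is the
standard weakest-precondition induction~\cite{dhondt,ying,qotl}; we state
it for all programs because a subprogram of an AST program need not be
AST. Corollary~\ref{cor:ast} is also implicit in~\cite{qotl,infinite}.
What we add is its extension to diverging programs,
Proposition~\ref{prop:tests}, and the use of that extension as the
induction hypothesis for soundness. The optional lock-step rules and the
applications in~\cite{qotl} are separate results, which we do not
revisit.

\subsection{Quantum Optimal Transport}
Quantum versions of Strassen's theorem~\cite{strassen} and of
Kantorovich duality were proved by semidefinite programming
in~\cite{zhou,cole}, and by extension of states in~\cite{skalski}. For
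bounded $Q$, Lemma~\ref{lem:duality} is the Strassen theorem for partial
couplings in~\cite[Appendix~B]{qotl}, under the substitution
$A=Y_1-y_1I$, $B=y_2I-Y_2$, $c=y_2-y_1$. It is derived there from the
semidefinite duality by enlarging both Hilbert spaces, and is not used
for soundness or completeness. Our proof applies the classical
closed-cone argument of convex duality~\cite[Chapter~IV]{barvinok}
directly to partial couplings.

Some argument of this kind is unavoidable. Let $S_1,S_2$ discard their
inputs and prepare density operators $\rho_1,\rho_2$, and let
$P=\epsilon I$. If $\tr(Y_1\rho_1)\le\tr(Y_2\rho_2)+\epsilon$ throughout
$\YY$, the derivation in Theorem~\ref{thm:complete} goes through.
Soundness then yields a coupling of $\rho_1,\rho_2$ with cost at most
$\epsilon$. Every proof of soundness therefore proves quantum
Kantorovich duality as well.

\subsection{Liftings without Witnesses}
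In the probabilistic setting, Sato~\cite{sato} interprets a relational
logic for differential privacy by a universally quantified condition
instead of a witness. Barthe, Espitau, Hsu, Sato and Strub~\cite{star}
show that, for discrete distributions, this condition is equivalent to
their $\star$-lifting, and they use the equivalence to shorten proofs
about liftings. We follow the same strategy, with tests chosen to fit
quantitative quantum predicates and divergence.

\section{Conclusion}
Validity in $\qOTL$ is equivalent to the preservation of operator
inequalities given by unary tests, even for programs that may diverge.
The equivalence takes one elementary convexity argument. Soundness and
completeness then follow from one induction on derivations and one on
programs.

\begin{thebibliography}{99}

\bibitem{unruh}
D.~Unruh, ``Quantum relational Hoare logic,'' \emph{Proc. ACM Program.
Lang.}, vol.~3, no.~POPL, 2019.

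\bibitem{rqpd}
G.~Barthe, J.~Hsu, M.~Ying, N.~Yu, and L.~Zhou, ``Relational proofs for
quantum programs,'' \emph{Proc. ACM Program. Lang.}, vol.~4, no.~POPL,
2020.

\bibitem{liunruh}
Y.~Li and D.~Unruh, ``Quantum relational Hoare logic with
expectations,'' in \emph{ICALP}, 2021, pp. 136:1--136:20.

\bibitem{qotl}
G.~Barthe, M.~Gao, T.~Wang, and L.~Zhou, ``Complete quantum relational
Hoare logics from optimal transport duality,'' in \emph{LICS}, 2025,
pp. 884--925. Numbering follows arXiv:2501.15238.

\bibitem{infinite}
G.~Barthe, M.~Gao, J.~K.~A. Khan, M.~Muis, I.~Renison, K.~Sakabe,
M.~Walter, Y.~Xu, T.~Yu, and L.~Zhou, ``Complete relational logic for
infinite-dimensional quantum programs with unbounded assertions,'' in
\emph{LICS}, LIPIcs vol.~380, 2026, pp. 15:1--15:28. arXiv:2510.07051.

\bibitem{ying}
M.~Ying, ``Floyd--Hoare logic for quantum programs,'' \emph{ACM Trans.
Program. Lang. Syst.}, vol.~33, no.~6, 2012.

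\bibitem{erhl}
M.~Avanzini, G.~Barthe, D.~Davoli, and B.~Gr\'egoire, ``A quantitative
probabilistic relational Hoare logic,'' \emph{Proc. ACM Program. Lang.},
vol.~9, no.~POPL, 2025.

\bibitem{dhondt}
E.~D'Hondt and P.~Panangaden, ``Quantum weakest preconditions,''
\emph{Math. Struct. Comput. Sci.}, vol.~16, no.~3, pp. 429--451, 2006.

\bibitem{strassen}
V.~Strassen, ``The existence of probability measures with given
marginals,'' \emph{Ann. Math. Statist.}, vol.~36, pp. 423--439, 1965.

\bibitem{zhou}
L.~Zhou, S.~Ying, N.~Yu, and M.~Ying, ``Strassen's theorem for quantum
couplings,'' \emph{Theor. Comput. Sci.}, vol.~802, pp. 67--76, 2020.

\bibitem{cole}
S.~Cole, M.~Eckstein, S.~Friedland, and K.~\.{Z}yczkowski, ``On quantum
optimal transport,'' \emph{Math. Phys. Anal. Geom.}, vol.~26, art.~14,
2023.

\bibitem{skalski}
A.~Skalski, I.~G. Todorov, and L.~Turowska, ``Coupling capacity in
C*-algebras,'' arXiv:2211.02401, 2022.

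\bibitem{barvinok}
A.~Barvinok, \emph{A Course in Convexity}. American Mathematical
Society, 2002.

\bibitem{sato}
T.~Sato, ``Approximate relational Hoare logic for continuous random
samplings,'' in \emph{MFPS}, 2016. arXiv:1603.01445.

\bibitem{star}
G.~Barthe, T.~Espitau, J.~Hsu, T.~Sato, and P.-Y. Strub, ``Relational
$\star$-liftings for differential privacy,'' \emph{Log. Methods Comput.
Sci.}, vol.~15, no.~4, art.~18, 2019.

\end{thebibliography}

\onecolumn
\appendices

\section{Deferred Proofs in ``Quantum Couplings''}\label{app:couplings}

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
The product $\rho_1\otimes\rho_2$ is a partial coupling, since
$(1-\tr\rho_1)(1-\tr\rho_2)\ge0$. So both statements hold when
$\epsilon=+\infty$, and we may assume that $\epsilon$ is finite.

We work in the Euclidean space
$\Herm(\HH_1)\times\Herm(\HH_2)\times\mathbb{R}^2$, with the trace inner
product on the first two factors. Let $C$ be the set of points
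\[
  x=\big(\tr_2\sigma+\alpha,\ \ \tr_1\sigma+\beta,\ \
  \tr\sigma+\tr\alpha+\tr\beta+u,\ \ \tr(Q\sigma)+v\big),
\]
where $\sigma,\alpha,\beta$ are PSD, $\supp\sigma\subseteq V_Q$, and
$u,v\ge0$. The point $x$ is linear in these five parameters, so $C$ is a
convex cone. The last two coordinates of $x$ bound all the parameters.
Hence a convergent sequence in $C$ has a subsequence whose parameters
converge, and $C$ is closed.

Put $p=(\rho_1,\rho_2,1,\epsilon)$. Solving $x=p$ gives
\[
  \alpha=\rho_1-\tr_2\sigma,\qquad \beta=\rho_2-\tr_1\sigma,\qquad
  u=1+\tr\sigma-\tr\rho_1-\tr\rho_2,\qquad v=\epsilon-\tr(Q\sigma).
\]
By Definition~\ref{def:partial}, statement 1) therefore says that
$p\in C$. Next, for $y=(A,B,-c,-1)$ we have
\[
  y\cdot x=\big(\tr([A,B,c]\sigma)-\tr(Q\sigma)\big)
  +\tr\big((A-cI)\alpha\big)+\tr\big((B-cI)\beta\big)-cu-v.
\]
The parameters vary independently, and $\tr(Q\sigma)=+\infty$ for the
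excluded $\sigma$. So $y$ is nonpositive on $C$ exactly when $(A,B,c)$
is a test with $[A,B,c]\lle Q$. Statement 2) thus says that every $y$
with last coordinate $-1$ that is nonpositive on $C$ satisfies
$y\cdot p\le0$. In particular, 1) implies 2).

Conversely, suppose $p\notin C$. Let $x_0$ be a point of $C$ nearest to
$p$, and put $y=p-x_0\ne0$. If $x\in C$ or $x=-x_0$, then $x_0+sx\in C$
for $0<s<1$, so $\|y-sx\|^2\ge\|y\|^2$. Expanding and letting $s\to0$
gives $y\cdot x\le0$. Thus $y$ is nonpositive on $C$, while
$y\cdot p=\|y\|^2+y\cdot x_0>0$. The last coordinate of $y$ is at most
$0$, since $(0,0,0,1)\in C$. Decrease it slightly, so that it is
negative and $y\cdot p$ is still positive. The vector remains
nonpositive on $C$, because points of $C$ have nonnegative last
coordinate. A positive multiple of it has last coordinate $-1$ and
violates~2).
\end{proof}

\section{Deferred Proofs in ``The Quantum Relational Hoare Logic''}
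\label{app:logic}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We use induction on the derivation, and read validity through
Proposition~\ref{prop:tests}. Right rules are symmetric to left rules.
In all cases but the last, fix a test with $[A,B,c]\lle Q$, where $Q$ is
the postcondition of the conclusion.

\smallskip\noindent\textbf{(skip), (csq):}
Implication~\eqref{eq:tests} is trivial for (skip), and follows from
transitivity of $\lle$ for (csq).

\smallskip\noindent\textbf{(seq):}
The second premise gives $[\du{S_1'}(A),\du{S_2'}(B),c]\lle R$. This
triple is a test by~\eqref{eq:closed}, so the first premise applies to
it. The result is the required inequality, since
$\du{S_i;S_i'}=\du{S_i}\circ\du{S_i'}$.

\smallskip\noindent\textbf{(if-L), (assign-L), (apply-L):}
The premises of (if-L) give $[\du{S_m}(A),B,c]\lle P_m$.
By~\eqref{eq:if} and~\eqref{eq:branch},
\[
  \big[\du{\mathbf{if}}(A),B,c\big]
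  =\sum_m\hat M_m^\dagger\big[\du{S_m}(A),B,c\big]\hat M_m
  \lle\sum_m\hat M_m^\dagger P_m\hat M_m.
\]
The other two rules are the case $S_m=\skp$, $P_m=Q$ of this
calculation, with the families $\{K_i\}$ and $\{U\}$.

\smallskip\noindent\textbf{(while-L):}
Let $A_k=\WW_k^\dagger(A)$. Each $(A_k,B,c)$ is a test
by~\eqref{eq:closed}. We show by induction that $[A_k,B,c]\lle R$.
First, $[0,B,c]=I\otimes(B-cI)\lle0\lle R$. If $[A_k,B,c]\lle R$, the
premise gives $[\du{S}(A_k),B,c]\lle J$. By~\eqref{eq:while}
and~\eqref{eq:branch},
\[
  [A_{k+1},B,c]
  =\hat M_0^\dagger[A,B,c]\hat M_0
   +\hat M_1^\dagger\big[\du{S}(A_k),B,c\big]\hat M_1
  \lle\hat M_0^\dagger Q\hat M_0+\hat M_1^\dagger J\hat M_1=R.
\]
Taking the expectation in any fixed state and letting $k\to\infty$ gives
$[\du{\mathbf{while}}(A),B,c]\lle R$.

\smallskip\noindent\textbf{(duality):}
By Corollary~\ref{cor:ast}, it suffices to show $\Phi(X)\lle P$ for each
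split $X=A\otimes I+I\otimes B\lle Q$. Choose an integer
$s\ge\|A\|,\|B\|$. Then $(sI+A,\,sI-B,\,2s)\in\YY$, and the premise at
this triple is $\vDash\rt{P+2sI}{S_1}{S_2}{X+2sI}$. Its postcondition is
itself split, so Corollary~\ref{cor:ast} gives $\Phi(X)+2sI\lle P+2sI$.
Cancel $2sI$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
We use induction on $S$, for all bounded $Q$ at once. Every precondition
that occurs is a bounded predicate, because $\du{S}$ is completely
positive. For $\skp$, initializations and unitaries, the judgment is an
axiom. For $S;S'$, apply the induction hypothesis to $S'$ and $Q$, then
to $S$ and $(\du{S'}\otimes\id)(Q)$, and use (seq). For a conditional,
apply it to each branch and use (if-L) with~\eqref{eq:if}. For a loop
with body $S$, put
\[
  R=(\du{\mathbf{while}}\otimes\id)(Q),\qquad J=(\du{S}\otimes\id)(R).
\]
The limit of~\eqref{eq:while} is an identity between linear maps of $A$.
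Tensoring it with $\id$ and evaluating at $Q$ gives
$R=\hat M_0^\dagger Q\hat M_0+\hat M_1^\dagger J\hat M_1$. The induction
hypothesis gives $\vdash\rt{J}{S}{\skp}{R}$, and (while-L) concludes.
\end{proof}

\end{document}
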